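\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the existence of finite-rank optimizers]{Finite-rank optimizers for the mass--supercritical Lieb--Thirring and Hardy--Lieb--Thirring inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
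We give a short proof of the theorems of Duong, Le, Nam and Nguyen on finite-rank optimizers for the mass--supercritical Lieb--Thirring and Hardy--Lieb--Thirring inequalities. One argument covers both inequalities, for all orders $0<s<d/2$. It rests on an elementary estimate for the Hardy operator on dyadic frequency shells. The same tools show that every optimizer has finite rank.
\end{abstract}

\maketitle

\section{Introduction}

For an operator $0\le\gamma\le1$ on $L^2(\R^d)$ with density $\rho_\gamma(x)=\gamma(x,x)$, Lieb and Thirring \cite{LT75,LT76} proved the kinetic estimate
\begin{equation}\label{eq:LT}
\Tr(-\Delta\gamma)\ge K_{\rm LT}(d)\int_{\R^d}\rho_\gamma^{1+\frac2d}\,dx .
\end{equation}
The exponent $1+2/d$ is \emph{mass--critical}: the two sides scale in the same way under dilations that preserve $\Tr\gamma$. For $d\ge3$ the estimate survives, with another constant, when the critical Hardy potential is subtracted from $-\Delta$ \cite{EF06}. The same is true for powers of the Laplacian \cite{FLS08,Fra09}.

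If $1+2/d$ is replaced by another exponent $q$, the associated variational problems lead to the system
\begin{equation}\label{eq:NLS}
(-\Delta-\rho_\gamma^{q-1})u_n=-\mu_nu_n,\qquad \gamma=\sum_n|u_n\rangle\langle u_n|,
\end{equation}
for orthogonal functions $u_n$. For $q<1+2/d$ one prescribes the number of functions; this problem was studied by Gontier, Lewin and Nazar \cite{GLN21}. For $q>1+2/d$ no constraint is needed, and the question is how many functions an optimizer contains. Hong, Kwon and Yoon \cite{HKY19} constructed optimizers in this regime, and showed that their rank is finite if $d\ge3$ and $q>1+(2d+4)/d^2$.

Duong, Le, Nam and Nguyen \cite{DLNN25} obtained finite-rank optimizers in the whole supercritical range. They treated $(-\Delta)^s$ with $0<s\le1$ and $s<d/2$, both with and without the critical Hardy potential. A related but different problem is to optimize Riesz means of the first $N$ eigenvalues of a Schr\"odinger operator; see \cite{FGL21,FGL25}, and \cite{CGW25,CY26} for the Hardy and fractional versions.

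The proof in \cite{DLNN25}, the only one we are aware of, has two stages. First, a problem with bounded trace is solved by concentration compactness for trace class operators, with fractional IMS formulas. Second, the rank of its solution is bounded by a Cwikel--Lieb--Rozenblum (CLR) inequality. With the Hardy potential the second stage is delicate, because the CLR inequality of \cite{DFLNN24} has a weight that grows at infinity. To handle this weight, the authors separate radial from non-radial functions, use weighted embeddings for radial functions, and distinguish two ranges of $q$.

The purpose of this paper is to prove both results of \cite{DLNN25} without these tools. We do not assume any Lieb--Thirring, Hardy--Lieb--Thirring or CLR inequality. Apart from basic spectral theory, we use only the Fourier transform of $|x|^{-\alpha}$, the theorems of Sobolev and Rellich, and the Brezis--Lieb lemma.

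\section{Main results}

\subsection{Mass--supercritical inequalities}

Throughout the paper, $d\ge1$ and
\begin{equation}\label{eq:para}
0<s<\frac d2,\qquad 1+\frac{2s}d<q<\frac d{d-2s},\qquad \theta=\frac{d(q-1)}{2sq}.
\end{equation}
The condition on $q$ says exactly that $\theta<1<q\theta$. We consider
$$
\cL=(-\Delta)^s-\frac{c}{|x|^{2s}},\qquad 0\le c\le\cC_{d,s}=2^{2s}\,\frac{\Gamma^2(\frac{d+2s}4)}{\Gamma^2(\frac{d-2s}4)},
$$
which is nonnegative by Hardy's inequality \cite{Her77}. We take its Friedrichs realization, with closed quadratic form $h$ and form domain $Q$. We write $h_0$ for the form of $(-\Delta)^s$. Then $C_c^\infty(\R^d)$ is dense in $Q$, we have $H^s\subset Q$, and $0\le h\le h_0$ on $H^s$.

Let $\gamma\ge0$ be a bounded operator and $\{e_j\}$ an orthonormal basis of $L^2(\R^d)$. The density and the energy of $\gamma$ are
\begin{equation}\label{eq:def}
\rho_\gamma=\sum_j|\gamma^{1/2}e_j|^2,\qquad T(\gamma)=\Tr(\sqrt{\cL}\,\gamma\sqrt{\cL})=\sum_jh[\gamma^{1/2}e_j],
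\end{equation}
with $h=+\infty$ outside $Q$. They do not depend on the basis and are additive in $\gamma$. The inequality under study is
\begin{equation}\label{eq:main}
\|\gamma\|_{\rm op}^{1-\theta}\,T(\gamma)^\theta\ge C_*\|\rho_\gamma\|_{L^q},
\end{equation}
where $C_*$ is the sharp constant. An \emph{optimizer} is an operator $\gamma\neq0$ with $T(\gamma)<\infty$ for which equality holds.

\begin{theorem}[Finite-rank optimizers]\label{thm:main}
Assume \eqref{eq:para} and $0\le c\le\cC_{d,s}$. Then $C_*>0$, and \eqref{eq:main} has an optimizer
$$
0\le\gamma_\infty=\sum_{n=1}^M|u_n\rangle\langle u_n|\le1,\qquad M\in\N,
$$
where $u_1,\dots,u_M\in Q$ are nonzero, orthogonal in $L^2(\R^d)$, and solve
$$
(\cL-\rho_{\gamma_\infty}^{q-1})u_n=-\mu_nu_n,\qquad n=1,\dots,M.
$$
Here $-\mu_1\le\dots\le-\mu_M\le0$ are the $M$ lowest eigenvalues of $\cL-\rho_{\gamma_\infty}^{q-1}$, counted with multiplicity.

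Moreover, there is an integer $N_0=N_0(d,s,q)$ such that every optimizer $0\le\gamma\le1$ of finite trace satisfies $\Tr\gamma\le\rank\gamma\le N_0$. For $N>N_0$, the infimum of $\|\gamma\|_{\rm op}^{1-\theta}T(\gamma)^\theta/\|\rho_\gamma\|_{L^q}$ over the operators $0\le\gamma\le1$ of rank $N$, or of trace $N$, is not attained.
\end{theorem}

For $s\le1$, the case $c=0$ is \cite[Theorem 2.1]{DLNN25} and the case $c=\cC_{d,s}$ is \cite[Theorem 2.2]{DLNN25}. (In the former, one sign in the ordering of the eigenvalues is printed as strict. We read it as $\le$, as in Lemma 3.2 of that paper.) The orders $s>1$ and the intermediate values of $c$ need no extra work. As a complement, we show in the Appendix that optimizers of infinite trace do not exist.

\subsection{A CLR-type bound without weights}

The bound on the rank comes from our second result.

\begin{theorem}[CLR-type bound]\label{thm:count}
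Let $0<s<d/2$, $0\le c\le\cC_{d,s}$ and $1\le r<\frac d{2s}<p<\infty$. Let $0\le V\in L^r\cap L^p$, and let $E\subset Q$ be a subspace such that $h[u]\le\int V|u|^2$ for all $u\in E$. Then
$$
\dim E\le1+C(d,s,r,p)\int_{\R^d}(V^r+V^p)\,dx .
$$
\end{theorem}

Unlike the bound of \cite{DFLNN24}, this one gives up the semiclassical exponent $d/2s$. In return it has no weight, and it can be proved in a few lines. The loss is harmless here, since the inequalities for $q$ in \eqref{eq:para} are strict.

We keep from \cite{DLNN25} the two-stage plan, and the idea of bounding the rank by a sublinear power of the trace. In the first stage, however, we restrict the \emph{rank}, as was done for other inequalities in \cite{FGL21}. The restricted problem is then a Gagliardo--Nirenberg inequality for $\C^N$-valued functions. Lieb's missing mass method \cite{Lie83,BL83,BFV14} solves it without spatial cutoffs. This set of operators is not convex, so we derive the linearized problem of \cite{HKY19,DLNN25} from H\"older's inequality instead of differentiating.

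The proof of Theorem \ref{thm:count} also builds on known ideas. Treating the Hardy term in Fourier space goes back to \cite{KPS81} and was used in \cite{SSS10,Fra09}; a ground state representation in Fourier space appears in \cite{FSW09}. Removing one dimension to deal with a critical operator is familiar from \cite{KVW07,DFLNN24}. Counting with functions that are orthonormal for the energy follows \cite{Rum10,Fra14}, and densities were decomposed dyadically in \cite{Sab15}. We have not found Lemma \ref{lem:shell} or Theorem \ref{thm:count} in the literature in the form given here.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:count} proves Theorem \ref{thm:count}, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. The Appendix is not needed for either theorem.

\medskip
\noindent\textbf{Notations and conventions.} Integrals without a domain are over $\R^d$. The Fourier transform is $\hat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\,dx$. For $k\in\Z$ we put $\Omega_k=\{2^k\le|\xi|<2^{k+1}\}$, and $P_k$ is the Fourier multiplier with symbol $\1_{\Omega_k}$. The constants implied by $\lesssim$ depend only on $d$, $s$ and the exponents involved.

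\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

\subsection{The Hardy operator on frequency shells}

Up to a term of rank one and a logarithm, $\cL$ controls each shell as well as $(-\Delta)^s$ does.

\begin{lemma}[Shell estimate]\label{lem:shell}
There is $\varphi\in L^2(\R^d)$ such that for all $u\in Q$ and $k\in\Z$,
\begin{equation}\label{eq:shell}
\|P_ku\|_{L^2}^2\lesssim(1+|k|)\,2^{-2sk}\big(h[u]+|\langle\varphi,u\rangle|^2\big).
\end{equation}
In particular, $Q$ embeds continuously into $H^t$ for every $0<t<s$.
\end{lemma}

\begin{proof}
By density we may take $u\in C_c^\infty(\R^d)$. Since $h[u]$ decreases with $c$, we may take $c=\cC_{d,s}$. Put $a=(d+2s)/2$. The formula for the Fourier transform of $|x|^{-\alpha}$ \cite[Theorem 5.9]{LL01} gives
$$
\cC_{d,s}\int\frac{|u|^2}{|x|^{2s}}\,dx=\kappa\iint\frac{\overline{\hat u(\xi)}\,\hat u(\eta)}{|\xi-\eta|^{d-2s}}\,d\xi\,d\eta,
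\qquad
|\xi|^{2s-a}=\kappa\int\frac{|\eta|^{-a}}{|\xi-\eta|^{d-2s}}\,d\eta,
$$
with the same constant $\kappa=\cC_{d,s}\Gamma(\frac{d-2s}2)/(4^s\pi^{d/2}\Gamma(s))$; see also \cite[Section 2]{Fra09}. Multiply the second identity by $|\xi|^a|\hat u(\xi)|^2$, integrate, and subtract the first. With $v(\xi)=|\xi|^a\hat u(\xi)$, symmetrizing in $\xi$ and $\eta$ yields
\begin{equation}\label{eq:gsr}
h[u]=\frac\kappa2\iint\frac{|v(\xi)-v(\eta)|^2}{|\xi-\eta|^{d-2s}|\xi|^a|\eta|^a}\,d\xi\,d\eta .
\end{equation}

Define $m_k,\delta_k\ge0$ and $v_0\in\C$ by
$$
m_k^2=\frac1{|\Omega_k|}\int_{\Omega_k}|v|^2,\qquad
\delta_k^2=\frac1{|\Omega_k||\Omega_{k+1}|}\iint_{\Omega_k\times\Omega_{k+1}}|v(\xi)-v(\eta)|^2,\qquad
v_0=\frac1{|\Omega_0|}\int_{\Omega_0}v .
$$
On $\Omega_k\times\Omega_{k+1}$ the denominator in \eqref{eq:gsr} is $\lesssim2^{2kd}$. Hence
$$
\sum_{k\in\Z}\delta_k^2\lesssim h[u].
$$
The triangle inequality in $L^2(\Omega_k\times\Omega_{k+1})$ gives $|m_{k+1}-m_k|\le\delta_k$. Moreover,
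$$
m_0^2-|v_0|^2=\min_{z\in\C}\frac1{|\Omega_0|}\int_{\Omega_0}|v-z|^2\le\delta_0^2 .
$$
So $m_k$ is at most $|v_0|+\delta_0$ plus a sum of $|k|$ distinct terms $\delta_j$. By the Cauchy--Schwarz inequality,
$$
m_k^2\lesssim(1+|k|)\big(h[u]+|v_0|^2\big).
$$
This is \eqref{eq:shell}, because $\|P_ku\|_{L^2}^2=\int_{\Omega_k}|\xi|^{-d-2s}|v|^2\lesssim2^{-2sk}m_k^2$, and $v_0=\langle\varphi,u\rangle$ for $\hat\varphi=|\Omega_0|^{-1}|\xi|^a\1_{\Omega_0}$. For the embedding, multiply \eqref{eq:shell} by $2^{2tk}$ and sum over $k\ge0$.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:count}}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The space $E\cap\{\varphi\}^\perp$ has codimension at most one in $E$. It therefore suffices to show $n\lesssim\int(V^r+V^p)$ whenever it contains a subspace $E_0$ of finite dimension $n\ge1$. By Lemma \ref{lem:shell},
\begin{equation}\label{eq:bk}
\|P_ku\|_{L^2}^2\lesssim b_k\,h[u]\quad\text{for }u\in E_0,\qquad b_k=(1+|k|)2^{-2sk}.
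\end{equation}
In particular $h$ is positive definite on $E_0$. Choose a basis $\psi_1,\dots,\psi_n$ of $E_0$ that is orthonormal with respect to $h$, and set
$$
\sigma=\sum_{j=1}^n|\psi_j|^2,\qquad\sigma_k=\sum_{j=1}^n|P_k\psi_j|^2 .
$$
From \eqref{eq:bk} we get $\|\sigma_k\|_{L^1}\lesssim nb_k$. Since $\|P_ku\|_{L^\infty}^2\le|\Omega_k|\|P_ku\|_{L^2}^2$, and $h[\sum_jz_j\psi_j]=|z|^2$ for $z\in\C^n$, we also get
$$
\sigma_k(x)=\max_{|z|=1}\Big|P_k\Big(\sum_jz_j\psi_j\Big)(x)\Big|^2\lesssim2^{kd}b_k .
$$
By H\"older's inequality, for $\ell\in\{r,p\}$,
$$
\int V\sigma_k\le\|V\|_{L^\ell}\|\sigma_k\|_{L^\infty}^{1/\ell}\|\sigma_k\|_{L^1}^{1-1/\ell}
\lesssim n\,(1+|k|)\,2^{k(\frac d\ell-2s)}\Big(\frac1n\int V^\ell\Big)^{1/\ell}.
$$
We take $\ell=r$ for $k<0$ and $\ell=p$ for $k\ge0$, so that the right side decays exponentially in $|k|$. The hypothesis on $E$ gives $n=\sum_jh[\psi_j]\le\int V\sigma$. The triangle inequality in $\C^n$ gives $\sqrt\sigma\le\sum_k\sqrt{\sigma_k}$ a.e. Hence, by Minkowski's inequality,
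$$
1\le\sum_{k\in\Z}\Big(\frac1n\int V\sigma_k\Big)^{1/2}\lesssim\Big(\frac1n\int V^r\Big)^{\frac1{2r}}+\Big(\frac1n\int V^p\Big)^{\frac1{2p}} .
$$
One of the last two terms is $\gtrsim1$, which is the required bound on $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Existence of optimizers for the restricted problem}

For $N\in\N\cup\{\infty\}$ let
$$
\cK_N=\{\gamma:\ 0\le\gamma\le1,\ T(\gamma)<\infty,\ \rank\gamma\le N\},
$$
and let $K_N\in(0,\infty]$ be the smallest constant such that
\begin{equation}\label{eq:KN}
\|\rho_\gamma\|_{L^q}\le K_N\,T(\gamma)^\theta\qquad\text{for all }\gamma\in\cK_N .
\end{equation}
By homogeneity, $C_*=1/K_\infty$. If $K_N<\infty$, a nonzero $\gamma\in\cK_N$ with equality in \eqref{eq:KN} is called an \emph{optimizer in $\cK_N$}. The unitary dilation $u\mapsto\lambda^{d/2}u(\lambda\,\cdot)$ preserves $\cK_N$ and acts by
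\begin{equation}\label{eq:dil}
T(\gamma)\mapsto\lambda^{2s}T(\gamma),\qquad\|\rho_\gamma\|_{L^q}\mapsto\lambda^{2s\theta}\|\rho_\gamma\|_{L^q}.
\end{equation}

\begin{lemma}[Existence of optimizers]\label{lem:exist}
For every $N\in\N$, the constant $K_N$ is finite and there is an optimizer in $\cK_N$.
\end{lemma}

\begin{proof}
For $u=(u_1,\dots,u_N)\in Q^N$, the operator $\gamma=\sum_j|u_j\rangle\langle u_j|$ has density $|u|^2$ and energy $h[u]:=\sum_jh[u_j]$. Its norm is that of the Gram matrix $G(u)=(\langle u_i,u_j\rangle)_{i,j}$. Thus $\cK_N$ is parametrized by the vectors $u\in Q^N$ with $G(u)\le1$, and these satisfy $\|u\|_{L^2}^2\le N$.

Fix $t\in(\theta s,s)$. Sobolev's inequality gives $\dot H^{\theta s}\subset L^{2q}$, so $Q\subset H^t\subset L^{2q}$ by Lemma \ref{lem:shell}. Hence $\|u\|_{L^{2q}}^2\lesssim h[u]+N$ if $G(u)\le1$. Applying this to the dilates of $u$ and optimizing over $\lambda$, we find $K_N<\infty$. By homogeneity,
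\begin{equation}\label{eq:GN}
\|u\|_{L^{2q}}^2\le K_N\|G(u)\|^{1-\theta}h[u]^\theta\qquad\text{for all }u\in Q^N .
\end{equation}
By \eqref{eq:dil} there is a sequence $u^n\in Q^N$ with
$$
G(u^n)\le1,\qquad h[u^n]=1,\qquad\|u^n\|_{L^{2q}}^2\to K_N .
$$
It is bounded in $Q^N$, hence in $H^t$. We pass to subsequences without further mention.

\medskip
\noindent\textbf{Step 1} (A nonzero weak limit). Let $g\in L^2(\R^d)$ be the convolution kernel of the projection onto the frequencies $|\xi|\le R$. By Sobolev's inequality,
$$
\|u^n-g*u^n\|_{L^{2q}}\lesssim R^{\theta s-t}\|u^n\|_{H^t}.
$$
So we can fix $R$ such that $\liminf_n\|g*u^n\|_{L^{2q}}>0$. Since
$$
\|g*u^n\|_{L^{2q}}^{2q}\le N\|g*u^n\|_{L^\infty}^{2q-2},
$$
there are points $y_n$ with $\liminf_n|(g*u^n)(y_n)|>0$. By Rellich's theorem, $u^n(\cdot+y_n)\to w$ weakly in $H^t$ and a.e. Then $(g*w)(0)\ne0$, so $w\ne0$. If $y_n$ converges, then $u^n$ itself converges weakly to a translate of $w$. We may thus assume that either $y_n=0$ for all $n$, or $|y_n|\to\infty$.

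\medskip
\noindent\textbf{Step 2} (Splitting of the energy). Write $\tau_nf=f(\cdot-y_n)$ and $z^n=u^n-\tau_nw$. We claim that $w,z^n\in Q^N$ and
\begin{equation}\label{eq:split}
h[z^n]\le1-h[w]+o(1).
\end{equation}
If $y_n=0$, then $u^n\rightharpoonup w$ in $Q^N$, and \eqref{eq:split} follows by expanding the square.

Let $|y_n|\to\infty$. For $f\in C_c^\infty(\R^d;\C^N)$ we have $|\cdot+y_n|^{-2s}f\to0$ in $L^2$. Therefore
\begin{equation}\label{eq:limit}
h(\tau_nf,u^n)=\big\langle(-\Delta)^sf-c|\cdot+y_n|^{-2s}f,\ u^n(\cdot+y_n)\big\rangle\to\langle(-\Delta)^sf,w\rangle .
\end{equation}
On the other hand, $|h(\tau_nf,u^n)|^2\le h[\tau_nf]\le h_0[f]$ for all $f\in H^s$. It follows that $w\in H^s$, and that \eqref{eq:limit} extends by density to all $f\in H^s$, with limit $h_0(f,w)$. Choosing $f=w$ and using $h\le h_0$ twice, we obtain
$$
h[z^n]=1-2\operatorname{Re}h(\tau_nw,u^n)+h[\tau_nw]\le1-h_0[w]+o(1)\le1-h[w]+o(1).
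$$

\medskip
\noindent\textbf{Step 3} (No loss of mass). Weak convergence in $L^2$ gives $G(u^n)=G(w)+G(z^n)+o(1)$. Hence $G(w)\le1$ and $\|G(z^n)\|\le1+o(1)$. By \eqref{eq:GN} and \eqref{eq:split}, $\beta:=h[w]$ lies in $(0,1]$.

The Brezis--Lieb lemma \cite{BL83} states that if $f_n$ is bounded in $L^{2q}$ and $f_n\to f$ a.e., then $\int|f_n|^{2q}=\int|f|^{2q}+\int|f_n-f|^{2q}+o(1)$. We apply it to $f_n=|u^n(\cdot+y_n)|$ and $f=|w|$, for which $|f_n-f|\le|z^n(\cdot+y_n)|$. Together with \eqref{eq:GN} and \eqref{eq:split}, this gives
$$
K_N^q\le\int|w|^{2q}+\limsup_{n\to\infty}\int|z^n|^{2q}\le\int|w|^{2q}+K_N^q(1-\beta)^{q\theta}\le K_N^q\big(\beta^{q\theta}+(1-\beta)^{q\theta}\big).
$$
Since $q\theta>1$ and $\beta>0$, we must have $\beta=1$. Then $\int|w|^{2q}=K_N^q$, so $\sum_j|w_j\rangle\langle w_j|$ is an optimizer in $\cK_N$.
\end{proof}

\subsection{Structure of the optimizers}

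Let $N\in\N\cup\{\infty\}$ with $K_N<\infty$, and let $\gamma$ be an optimizer in $\cK_N$. Since $q\theta\neq1$, by \eqref{eq:dil} we can dilate $\gamma$ so that
\begin{equation}\label{eq:norm}
T(\gamma)=\theta\int\rho_\gamma^q .
\end{equation}
This changes neither the rank nor the trace. Equality in \eqref{eq:KN} now reads $(\int\rho_\gamma^q)^{q\theta-1}=\theta^{-q\theta}K_N^{-q}$. As $K_N$ is at least the value of $K_1$ for $c=0$, we have, uniformly in $N$ and $c$,
\begin{equation}\label{eq:Lq}
\int\rho_\gamma^q\lesssim1 .
\end{equation}

\begin{lemma}[Linearized problem]\label{lem:lin}
Let $\gamma$ be an optimizer in $\cK_N$ satisfying \eqref{eq:norm}, and let $V=\rho_\gamma^{q-1}$. Then
\begin{equation}\label{eq:lin}
T(\gamma)-\int V\rho_\gamma\le T(\gamma')-\int V\rho_{\gamma'}\qquad\text{for all }\gamma'\in\cK_N .
\end{equation}
In particular, $h[u]\le\int V|u|^2$ for all $u\in\ran\gamma^{1/2}$.
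\end{lemma}

\begin{proof}
By H\"older's inequality, \eqref{eq:KN}, the bound $x^\theta\le1+\theta(x-1)$ for $x\ge0$, and \eqref{eq:norm},
$$
\int V\rho_{\gamma'}\le\|\rho_\gamma\|_{L^q}^{q-1}K_NT(\gamma')^\theta
=\Big(\frac{T(\gamma')}{T(\gamma)}\Big)^\theta\int\rho_\gamma^q
\le\int V\rho_\gamma+T(\gamma')-T(\gamma).
$$
For the last assertion let $u=\gamma^{1/2}e$ with $\|e\|_{L^2}=1$, and take $\gamma'=\gamma-|u\rangle\langle u|$. This operator equals $\gamma^{1/2}(1-|e\rangle\langle e|)\gamma^{1/2}$, so it belongs to $\cK_N$.
\end{proof}

\begin{lemma}[Uniform bound on the rank]\label{lem:rank}
There is an integer $N_0=N_0(d,s,q)$ such that, for all $N\in\N\cup\{\infty\}$, every optimizer $\gamma$ in $\cK_N$ of finite trace satisfies $\Tr\gamma\le\rank\gamma\le N_0$.
\end{lemma}

\begin{proof}
Put $p=q/(q-1)$, and fix $r$ with $\max\{1,\frac1{q-1}\}<r<\frac d{2s}$. Such an $r$ exists because $q\theta>1$, and $p>\frac d{2s}$ because $\theta<1$. Then $r(q-1)=\alpha+(1-\alpha)q$ for some $\alpha\in(0,1)$. By H\"older's inequality, every function $\rho\ge0$ satisfies
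\begin{equation}\label{eq:holder}
\int\big(\rho^{(q-1)r}+\rho^{(q-1)p}\big)\le\Big(\int\rho\Big)^\alpha\Big(\int\rho^q\Big)^{1-\alpha}+\int\rho^q .
\end{equation}
We may assume \eqref{eq:norm}. By Lemma \ref{lem:lin}, Theorem \ref{thm:count} applies to $E=\ran\gamma^{1/2}$ and $V=\rho_\gamma^{q-1}$. With \eqref{eq:Lq} and \eqref{eq:holder} it gives
$$
\rank\gamma\lesssim1+(\Tr\gamma)^\alpha .
$$
So the rank is finite. Since $\Tr\gamma\le\rank\gamma$ and $\alpha<1$, it is bounded in terms of $d$, $s$ and $q$.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1} (Existence). By Lemmas \ref{lem:exist} and \ref{lem:rank}, $K_N=K_{N_0}$ for all finite $N\ge N_0$. For $\gamma\in\cK_\infty$, the operator $\sum_{j\le N}|\gamma^{1/2}e_j\rangle\langle\gamma^{1/2}e_j|$ belongs to $\cK_N$. Letting $N\to\infty$ and using monotone convergence in \eqref{eq:def}, we get $K_\infty=K_{N_0}<\infty$. Hence $C_*>0$, and an optimizer $\gamma_\infty$ in $\cK_{N_0}$ is also an optimizer in $\cK_\infty$, and thus for \eqref{eq:main}. We dilate it so that \eqref{eq:norm} holds.

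\medskip
\noindent\textbf{Step 2} (Euler--Lagrange equation). Let $V=\rho_{\gamma_\infty}^{q-1}$, which lies in $L^r\cap L^p$ by \eqref{eq:holder}. By \eqref{eq:GN} with $N=1$,
\begin{equation}\label{eq:form}
\int V|u|^2\le K_1\|V\|_{L^p}\|u\|_{L^2}^{2-2\theta}h[u]^\theta .
\end{equation}
So $V$ is infinitesimally form bounded, and $A=\cL-V$ is self-adjoint and bounded from below, with form domain $Q$ \cite[Theorem X.17]{RS75}. By Theorem \ref{thm:count}, the spectral projection $\Pi=\1_{(-\infty,0)}(A)$ has finite rank. We may therefore take $\gamma'=\Pi$ in \eqref{eq:lin} with $N=\infty$. Writing $A=A_+-A_-$ with $A_\pm\ge0$ the positive and negative parts, we obtain
$$
0\ge\Tr(A\gamma_\infty)-\Tr(A\Pi)=\Tr(A_+\gamma_\infty)+\Tr\big(A_-(1-\gamma_\infty)\big).
$$
Both terms on the right are nonnegative, so both vanish. This means that $\ran\gamma_\infty\subset\ker A_+$ and $\gamma_\infty\Pi=\Pi$. Hence $\gamma_\infty=\Pi+\gamma^0$, where $0\le\gamma^0\le1$ has finite rank and $\ran\gamma^0\subset\ker A$. We diagonalize $A$ on $\ran\Pi$, and $\gamma^0$ on its range. This gives the functions $u_n$. Their eigenvalues are all the negative eigenvalues of $A$, followed by $\rank\gamma^0$ zeros.

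\medskip
\noindent\textbf{Step 3} (Nonexistence for $N>N_0$). If $0\le\gamma\le1$ is an optimizer for \eqref{eq:main} of finite trace, then $\gamma/\|\gamma\|_{\rm op}$ is an optimizer in $\cK_\infty$. So $\Tr\gamma\le\rank\gamma\le N_0$ by Lemma \ref{lem:rank}.

It remains to check that both constrained infima equal $C_*$ for $N>N_0$; then neither can be attained. Let $\varepsilon>0$. The functions that are orthogonal to $\ran\gamma_\infty$ and have Fourier support in $\{|\xi|\le\varepsilon\}$ form an infinite-dimensional space, on which $h[u]\le\varepsilon^{2s}\|u\|_{L^2}^2$. Choose a finite-rank operator $0\le\gamma_\varepsilon\le1$ with range in this space such that $\gamma_\infty+\gamma_\varepsilon$ has rank $N$, respectively trace $N$. Adding $\gamma_\varepsilon$ leaves the operator norm equal to $1$, does not decrease the density, and raises the energy by at most $N\varepsilon^{2s}$. Letting $\varepsilon\to0$ completes the proof.
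\end{proof}

\appendix
\section{Every optimizer has finite rank}

The assumption of finite trace in Theorem \ref{thm:main} holds automatically. For $s=1$, $c=0$ and $q>1+(2d+4)/d^2$, this is due to \cite{HKY19}.

\begin{proposition}
Under the assumptions of Theorem \ref{thm:main}, every optimizer for \eqref{eq:main} has rank at most $N_0$.
\end{proposition}

\begin{proof}
We may assume that the optimizer $\gamma$ has norm $1$ and satisfies \eqref{eq:norm}. By Lemma \ref{lem:rank} it suffices to show that its rank is finite. For an orthogonal projection $\Pi$ put $\gamma_\Pi=\gamma^{1/2}(1-\Pi)\gamma^{1/2}$. Then $T(\gamma_\Pi)=\Tr((1-\Pi)B^*B)$, where $B=\sqrt{\cL}\,\gamma^{1/2}$ is Hilbert--Schmidt. Hence
$$
\varepsilon_n=\min_{\rank\Pi\le n}T(\gamma_\Pi)
$$
is attained and tends to $0$ as $n\to\infty$. Let $\gamma_1=\gamma_\Pi$ attain the minimum, and put $W=2^q\rho_{\gamma-\gamma_1}^{q-1}$. Then
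$$
V:=\rho_\gamma^{q-1}\le\tfrac12W+2^{q-1}\rho_{\gamma_1}^{q-1}.
$$
The operator $\cL-W$ is defined as in \eqref{eq:form}. Let $F$ be its spectral subspace for $(-\infty,0]$. Since $\Tr(\gamma-\gamma_1)\le n$, Theorem \ref{thm:count}, \eqref{eq:Lq} and \eqref{eq:holder} give $\dim F\lesssim1+n^\alpha$. Thus $\dim F\le n$ for large $n$.

Let $\Pi'$ be the projection onto $\gamma^{1/2}F$ and $\gamma_2=\gamma_{\Pi'}$, so that $\varepsilon_n\le T(\gamma_2)$. If $e\in\ker\Pi'$, then $u=\gamma^{1/2}e$ is orthogonal to $F$. Together with Lemma \ref{lem:lin}, this gives
$$
\int W|u|^2\le h[u]\le\int V|u|^2,\qquad\text{and hence}\qquad h[u]\le2^q\int\rho_{\gamma_1}^{q-1}|u|^2 .
$$
Summing over an orthonormal basis of $\ker\Pi'$, and using H\"older's inequality and \eqref{eq:KN}, we find
$$
T(\gamma_2)\le2^q\int\rho_{\gamma_1}^{q-1}\rho_{\gamma_2}\le(2K_\infty)^q\,\varepsilon_n^{\theta(q-1)}\,T(\gamma_2)^\theta .
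$$
Therefore $\varepsilon_n^{1-\theta}\le(2K_\infty)^q\varepsilon_n^{\theta(q-1)}$. Since $\theta(q-1)>1-\theta$ and $\varepsilon_n\to0$, we have $\varepsilon_n=0$ for large $n$. Then $\gamma_1=0$ by \eqref{eq:KN}, so $\rank\gamma\le n$.
\end{proof}

\end{document}
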